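# An elementary proof of the van Diejen–Görbe diagonalization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen and Görbe diagonalized an elliptic difference operator on bounded partitions and identified its trigonometric eigenbasis with Koornwinder polynomials. Their proof imports the theory of multivariable $q$-Racah polynomials, including Koornwinder duality. We replace that theory by one cancellation of poles and one triangular determinant. Apart from textbook facts on theta functions and complex analysis, we quote only Rellich's theorem. A separate last section treats couplings with degenerate trigonometric spectrum, which the original argument does not reach. It also shows that the exceptional set in the theorem is empty.

## 1. The theorem

### 1.1 Setting

Fix $n,m\ge1$ and let $\Lambda=\{\lambda\in\mathbb Z^n: m\ge\lambda_1\ge\dots\ge\lambda_n\ge0\}$. Real couplings $g,g_r,g_r'$ ($1\le r\le4$) are *admissible* if $g,g_1,g_2>0$ and $|g'_r|<g_r+\frac12$ for $r=1,2$. Put
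$$L=m+(n-1)g+g_1+g_2>1,\qquad \alpha=\pi/L,\qquad q^z=e^{\mathrm i\alpha z},\qquad \rho_j=(n-j)g+g_1 .$$

The rescaled Jacobi theta functions
$$[z]_1=\frac{\vartheta_1(\alpha z/2;p)}{\sin(\alpha/2)\,\vartheta_1'(0;p)},\qquad [z]_r=\frac{\vartheta_r(\alpha z/2;p)}{\vartheta_r(0;p)}\quad(r=2,3,4)$$
are analytic in $p\in(-1,1)$. The first is odd, the others are even, and $[2z]_1=2\prod_r[z]_r$. At $p=0$ they equal $\sin\frac{\alpha z}2/\sin\frac\alpha2$, $\cos\frac{\alpha z}2$, $1$, $1$. For real $z$ their signs do not depend on $p$. Set
$$v(z)=\frac{[z+g]_1}{[z]_1},\qquad w(z)=\prod_{r=1}^4\frac{[z+g_r]_r\,[z+\frac12+g'_r]_r}{[z]_r\,[z+\frac12]_r}.$$

The *roots* $\beta$ are $\pm e_j$, for which $v_\beta=w$, and $\pm e_j\pm e_k$ ($j<k$), for which $v_\beta=v$. The positive roots are $e_j$ and $e_j\pm e_k$. For $\kappa\in\mathbb Z^n$ and $\lambda\in\Lambda$ put
$$V_\kappa(x)=\prod_{\beta}\ \prod_{0\le l<\beta\cdot\kappa}v_\beta(\beta\cdot x+l),\qquad
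\Delta_\lambda=\prod_{\beta>0}\ \prod_{0\le l<\beta\cdot\lambda}\frac{v_\beta(\beta\cdot\rho+l)}{v_\beta(-\beta\cdot\rho-l-1)} .$$
With $\pi_1=\mathrm{id}$, $\pi_2=(12)(34)$, $\pi_3=(13)(24)$, $\pi_4=(14)(23)$, let
$$A(x)=\frac{2}{[g]_1[g-1]_1}\sum_{r=1}^4C_r\Big(\prod_{j=1}^n\Pi_r(x_j)-1\Big),$$
$$C_r=\prod_{s=1}^4[g_{\pi_r(s)}-\tfrac12]_s[g'_{\pi_r(s)}]_s,\qquad \Pi_r(z)=\frac{[z+\frac12-g]_r[z-\frac12+g]_r}{[z+\frac12]_r[z-\frac12]_r}.$$
The operator and inner product of [1] on $\mathbb C^\Lambda$ are
$$(Hf)_\lambda=A(\rho+\lambda)f_\lambda+\sum_{\mu=\lambda\pm e_j\in\Lambda}V_{\mu-\lambda}(\rho+\lambda)f_\mu,\qquad \langle f,f'\rangle=\sum_\lambda f_\lambda\overline{f'_\lambda}\,\Delta_\lambda .$$

The apparent singularities of $A$ at $x=\rho+\lambda$ are removable:

- $[x_j-\frac12]_1$ can vanish only if $\lambda_j=0$. It then cancels against $[x_{j+1}-\frac12+g]_1$, or against $C_1$ if $j=n$.
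- $[x_j+\frac12]_2$ can vanish only if $\lambda_j=m$. It then cancels against $[x_{j-1}+\frac12-g]_2$, or against $C_2$ if $j=1$.
- The zeros of $[g]_1[g-1]_1$ are simple, and $\Pi_r=1$ there. So we need not exclude $g=1$.

A hat denotes passage to the *dual couplings*
$$\hat g_{1,2}=\tfrac12\big(g_1+g_2\pm(g_1'+g_2')\big),\qquad \hat g'_{1,2}=\tfrac12\big(g_1-g_2\pm(g_1'-g_2')\big),$$
the others being unchanged. This involution fixes
$$\alpha,\quad g,\quad g_1+g_2,\quad g_1+g_1',\quad g_1+g_2'. \tag{1}$$

Put $E^0_\nu=\sum_j2\cos\alpha(\hat\rho_j+\nu_j)$. *Generic* will mean outside countably many proper analytic subsets, so generic couplings are dense. Since $\alpha,\alpha g,\alpha\hat g_1$ vary independently, the $E^0_\nu$ are generically distinct. The same holds for their duals.

Let $W$ be the group of signed permutations, $\mathsf m_\lambda(x)=\sum_{\kappa\in W\lambda}q^{\kappa\cdot x}$, and $(T^\sigma f)(x)=f(x+\sigma)$. The monic *Koornwinder polynomial* $P_\lambda$ [2] is the eigenfunction of
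$$D=\sum_{\sigma=\pm e_j}V_\sigma\,(T^\sigma-1)\qquad(p=0)$$
of the form $\mathsf m_\lambda+{}$terms lower in dominance order. Its parameters are $q$, $t=q^g$ and $(q^{g_1},-q^{g_2},q^{g_1'+1/2},-q^{g_2'+1/2})$. At special couplings it is understood by continuity. We will prove that $\hat P_\lambda$ extends in this way to all admissible couplings.

**Theorem** ([1, §4.2]). *For all admissible couplings the following hold.*

**(i)** *$H$ has an orthonormal eigenbasis $f^{(\nu)}$, $\nu\in\Lambda$, with real eigenvalues $E_\nu$. Both are analytic in $p\in(-1,1)$, and $E_\nu|_{p=0}=E^0_\nu$.*

*This basis can be chosen so that $h^{(\nu)}=\overline{f^{(\nu)}_0}f^{(\nu)}$ satisfies (ii)–(iv).*

**(ii)** *$Hh^{(\nu)}=E_\nu h^{(\nu)}$ and $\langle h^{(\nu)},h^{(\mu)}\rangle=\delta_{\nu\mu}h_0^{(\nu)}$. If the $E_\nu$ are distinct as functions of $p$, as they are for generic couplings, then*
$$\prod_{\mu\ne\nu}\frac{H-E_\mu}{E_\nu-E_\mu}\,\chi,\qquad \chi_\lambda=\delta_{\lambda0}, \tag{2}$$
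*extends to a real-valued analytic function of $p\in(-1,1)$, equal to $h^{(\nu)}$.*

**(iii)** *The $h^{(\nu)}$ form an orthogonal eigenbasis unless $p$ is a zero of $\prod_\nu h_0^{(\nu)}$. This zero set omits $0$ and is finite in each interval $|p|\le\epsilon<1$.*

**(iv)** *At $p=0$, with $c_\lambda=1/V_\lambda(\rho)$,*
$$h^{(\nu)}_\lambda=\frac{c_\lambda\hat P_\lambda(\hat\rho+\nu)}{\mathsf n_\nu},\qquad \mathsf n_\nu=\sum_{\lambda\in\Lambda}c_\lambda^2\,\hat P_\lambda(\hat\rho+\nu)^2\Delta_\lambda .$$

### 1.2 Earlier work and what is new

The only earlier proof I know is that of [1]. It obtains self-adjointness from three computational lemmas and then quotes van Diejen and Stokman [3] for the case $p=0$. The quoted result rests on the duality and evaluation formulas for Koornwinder polynomials. Van Diejen [5] proved these for self-dual parameters, using his commuting operators [4]. Sahi [6] proved them in general with double affine Hecke algebras. Rains [8] gave another proof through the theory of Okounkov's interpolation polynomials [7].

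The present proof differs in three ways.

1. One pair of inequalities gives all the positivity needed (§2).
2. None of the results [3]–[8] is assumed. Duality and evaluation reduce to the fact that a matrix which is both upper and lower triangular is diagonal (§§3–5). This completes the proof whenever the $E^0_\nu$ are distinct.
3. The remaining, *resonant*, couplings are treated in §6. There we also show that **the zero set in (iii) is empty**.

Resonance does occur: for $n=m=2$ and $g_1'+g_2'=0$ one has $E^0_{(2,0)}=E^0_{(1,1)}=0$. The argument for (iii) and (iv) in [1] uses generic uniqueness of the eigenvectors at $p=0$. This does not determine the limit $p\to0$ at a fixed resonant coupling, as the matrix $\left(\begin{smallmatrix}s&p\\p&-s\end{smallmatrix}\right)$ at $s=0$ shows. Thus §6 supplies a step that is absent from [1].

Several ideas are borrowed. The operators of §4 are those of [4], and the recursion in §5 is Koornwinder's method as used in [5]. Formula (10) is a finite form of Okounkov's binomial formula, whose link with duality appears in [7, 8]. Elliptic integrability is due to Komori and Hikami [9], and the proof of Lemma 6 follows an idea of Rains [10]. The last step of §6 follows the type $A$ treatment in [11].

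## 2. Positivity and symmetry

**Lemma 1.** *(a) For $\lambda,\mu\in\Lambda$, both $\Delta_\lambda$ and $V_{\mu-\lambda}(\rho+\lambda)$ are positive and analytic in $p$ and the couplings, and*
$$\Delta_\lambda V_{\mu-\lambda}(\rho+\lambda)=\Delta_\mu V_{\lambda-\mu}(\rho+\mu).$$
*In particular, $H$ is self-adjoint.*

*(b) For generic couplings, $V_{\mu-\lambda}(\rho+\lambda)=0$ if $\lambda\in\Lambda$ and $\mu\in\mathbb Z^n\setminus\Lambda$.*

*Proof.* (a) Let $\beta>0$ and $z=\beta\cdot\rho+l$, where $0\le l<\beta\cdot\lambda$ for some $\lambda\in\Lambda$. After using parity, $v_\beta(z)$ and $v_\beta(-z-1)$ involve only positive theta values:

- If $\beta=e_j\pm e_k$, then $g\le z<2L-g-1$. So $z,\ z+g,\ z+1,\ z+1-g$ lie in $(0,2L)$.
- If $\beta=e_j$, then $g_1+\frac12\le z+\frac12\le L-g_2-\frac12$. The arguments of $[\,\cdot\,]_r$ are $z+\frac12+u$ with $u\in\{0,\pm\frac12,\pm(g_r-\frac12),\pm g_r'\}$. For $r=1,2$ we have $|u|<g_r+\frac12$, so they lie in $(0,2L)$ and $(-L,L)$ respectively.

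This gives positivity and analyticity. Now suppose $\beta\cdot\lambda\le\beta\cdot\mu$, and let $z$ run over $\beta\cdot\rho+l$ with $\beta\cdot\lambda\le l<\beta\cdot\mu$. The pair $\pm\beta$ contributes $\prod v_\beta(z)$ to $V_{\mu-\lambda}(\rho+\lambda)$ and $\prod v_\beta(-z-1)$ to $V_{\lambda-\mu}(\rho+\mu)$. It contributes their quotient to $\Delta_\mu/\Delta_\lambda$. The case $\beta\cdot\lambda\ge\beta\cdot\mu$ is symmetric.

(b) If $\mu_j<\mu_{j+1}$, $\mu_n<0$ or $\mu_1>m$, the product contains the zero factor $v(-g)$, $w(-g_1)$ or $w(L-g_2)$ respectively. Generically no denominator vanishes. ∎

## 3. A triangular determinant

In this section $p=0$. Order partitions lexicographically, which refines dominance. Then $\Lambda$ is an initial segment. Put
$$\mathcal P=\operatorname{span}\{\mathsf m_\mu:\mu\in\Lambda\},\qquad M=\big(\mathsf m_\mu(\rho+\lambda)\big)_{\lambda,\mu\in\Lambda},\qquad X(z)=2\cos\alpha z .$$

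**Lemma 2.** *(a) $M=JN$, where $N$ is upper unitriangular and $J$ is lower triangular with diagonal entries*
$$Z_\mu=\prod_{1\le j\le i\le n}\ \prod_{\mu_{i+1}\le l<\mu_i}\big(X(\rho_j+\mu_j)-X(\rho_i+l)\big)\ne0\qquad(\mu_{n+1}=0).$$
*In particular, restriction to $\rho+\Lambda$ identifies $\mathcal P$ with $\mathbb C^\Lambda$.*

*(b) If the dual couplings are also admissible, then $c_\mu/Z_\mu=\hat c_\mu/\hat Z_\mu$.*

*Proof.* (a) We have $Z_\mu\neq0$ because $0<\rho_i+l<\rho_j+\mu_j<L$.

Fix $\mu$. As polynomials in $y$, divide $\prod_{j=1}^n(X(x_j)-y)$ by $\prod_{j>i}(X(\rho_j+\mu_j)-y)$. Let $G_i(x;y)$ be the quotient, discarding the remainder. As a function of $x$, it is $\mathsf m_{1^i}$ plus a combination of the $\mathsf m_{1^s}$ with $s<i$. Hence
$$F_\mu(x)=\prod_{i=1}^n\ \prod_{\mu_{i+1}\le l<\mu_i}G_i\big(x;X(\rho_i+l)\big)=\mathsf m_\mu+\text{lower terms}.$$

If $\lambda_j=\mu_j$ for all $j>i$, the division is exact at $x=\rho+\lambda$, and
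$$G_i(\rho+\lambda;y)=\prod_{j\le i}\big(X(\rho_j+\lambda_j)-y\big).$$
So $F_\mu(\rho+\mu)=Z_\mu$. Also $F_\mu(\rho+\lambda)=0$ if $\lambda_i<\mu_i$ at the *last* index $i$ where $\lambda$ and $\mu$ differ: take the factor with $l=\lambda_i$.

Thus $(F_\mu(\rho+\lambda))$ is triangular for a second total order on $\Lambda$. Each of its principal minors is therefore the product of the corresponding $Z_\mu$. So the leading principal minors of $M$ are $\prod_{\mu\le\nu}Z_\mu$, and Gaussian elimination gives (a).

(b) Use $X(x)-X(y)=-4\sin^2\frac\alpha2\,[x+y]_1[x-y]_1$, and write the denominator of $w(z)$ as $\frac14[2z]_1[2z+1]_1$. Every factor of $Z_\mu V_\mu(\rho)$ then depends only on the invariants (1), except those involving a sum $\rho_j+\rho_i$ with $i\geq j$.

Put $(z)_k=\prod_{0\le l<k}[z+l]_1$, and recall that $g_1=\rho_n$ and $\rho_i+g=\rho_{i-1}$. For fixed $j$, the exceptional factors of $Z_\mu$ and of $V_\mu(\rho)$ are respectively
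$$\prod_{i\ge j}\frac{(\rho_j+\rho_i)_{\mu_j+\mu_i}}{(\rho_j+\rho_i)_{\mu_j+\mu_{i+1}}}\qquad\text{and}\qquad\frac{(\rho_j+\rho_n)_{\mu_j}}{(2\rho_j)_{2\mu_j}}\prod_{i>j}\frac{(\rho_j+\rho_{i-1})_{\mu_j+\mu_i}}{(\rho_j+\rho_i)_{\mu_j+\mu_i}}.$$
Their product is $1$. ∎

## 4. Cancellation of poles

Keep $p=0$ and let $\Omega=2L\mathbb Z$. A function is *invariant* if it is $W$-invariant and $\Omega$-periodic in each variable. The *mirrors* are the hyperplanes $2x_i\in\Omega$ and $x_i\pm x_j\in\Omega$ ($i\neq j$). The *walls* are the $W$-images of the hyperplanes $x_1+x_a+1\in\Omega$, for $a=1,2$.

A *system* is a sequence $U_0,\dots,U_n$ with two properties. First, $U_k$ is an invariant meromorphic function of $k$ variables whose poles are simple and lie on walls. Second, for $1\le a\le\min(2,k)$,
$$U_k(x)+V_{1^a}(x)\,U_{k-a}(x_{a+1},\dots,x_k)\quad\text{has no pole on }x_1+x_a+1\in\Omega. \tag{3}$$
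Here $V_{1^a}$ is formed in $k$ variables, with the same $v$ and $w$.

For $\sigma\in\{0,\pm1\}^n$ let $I=\{j:\sigma_j=0\}$ and $U_\sigma(x)=U_{|I|}(x_I)$. The operator of the system is
$$Q=\sum_{\sigma\in\{0,\pm1\}^n}U_\sigma V_\sigma T^\sigma .$$

**Lemma 3.** *(a) $Q$ preserves the invariant entire functions.*

*(b) A system $U_0,\dots,U_{k-1}$ is extended by $U_k=-\sum_{\sigma\ne0}U_\sigma V_\sigma$, where the sum is formed in $k$ variables.*

*Proof.* (a) Let $f$ be invariant and entire. Then $Qf$ is invariant. Its poles lie on mirrors and walls, and they are simple because $1,2\notin\Omega$. A function invariant under a reflection cannot have a simple pole on its mirror.

By symmetry it remains to consider a wall $x_1+x_a+1\in\Omega$. The singular terms come in pairs $\sigma,\ \sigma+1^a$ with $\sigma_1=\sigma_a=0$. On the wall, invariance gives $f(x+\sigma+1^a)=f(x+\sigma)$. Moreover
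$$\frac{V_{\sigma+1^a}(x)}{V_\sigma(x)}=V_{1^a}(x_I)\prod_{j\notin I}\prod_{i\le a}\frac{v(\sigma_jx_j+x_i+1)}{v(\sigma_jx_j-x_i)}, \tag{4}$$
and the double product equals $1$ on the wall. By (3) in the variables $x_I$, each pair is regular.

(b) Apply the same argument with $f=1$. The only unpaired term is $\sigma=1^a$, which gives (3). ∎

For $1\le r\le n$, start with $U_k=0$ for $k<n-r$ and $U_{n-r}=1$, and extend by (b). Call the resulting operator $D_r$. Note that $D_1=D$.

**The system of $H$.** The sequence $(0,\dots,0,1,A)$ is also a system. We check its residues for all $p=e^{\mathrm i\pi\tau}$, for later use.

Let $\omega=jL+kL\tau$ with $j,k\in\mathbb Z$, taking $k=0$ if $p=0$. Put $\eta(\omega)=-\mathrm ik\alpha/2$, and let $r$ be the index with $[\omega]_r=0$. The half-period formulas read
$$[z+\omega]_s=\text{const}\cdot e^{\eta(\omega)z}[z]_{\pi_r(s)}.$$
Put $\gamma_n=(n-1)g+\frac12\sum_s(g_s+g_s')$ and $x_1=\omega-\frac12+\zeta$. Since $\prod_s[-\frac12]_s=-\frac12[1]_1$, as $\zeta\to0$ we get
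$$A(x)=\frac{2C_r\prod_{j\ge2}\Pi_r(x_j)}{[1]_1[\zeta]_1}+O(1)=-e^{-2\eta(\omega)\gamma_n}V_{e_1}(x)+O(1). \tag{5}$$
For $p=0$ this is (3) with $a=1$. The case $a=2$ is trivial.

**Restriction to the lattice.** Let $Q$ be one of these operators. For generic couplings, $\rho+\mathbb Z^n$ meets no mirror or wall. By Lemma 1(b),
$$(Qf)(\rho+\lambda)=\sum_{\mu\in\Lambda}[Q]_{\lambda\mu}f(\rho+\mu)$$
for a real matrix $[Q]$. It is self-adjoint by Lemma 1(a), since $U_\sigma(x)=U_{-\sigma}(x+\sigma)$. The system $(0,\dots,0,1,A)$ gives $[Q]=H$.

The matrix $[Q]$ extends analytically to all admissible couplings. Indeed, $M$ is invertible and
$$([Q]M)_{\lambda\mu}=(Q\mathsf m_\mu)(\rho+\lambda)=\frac1{2\pi\mathrm i}\oint(Q\mathsf m_\mu)(\rho+\lambda+\zeta e)\,\frac{d\zeta}\zeta . \tag{6}$$
At any given couplings, choose a general direction $e$ and a small circle on which no denominator vanishes. The integral is then analytic near those couplings.

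**Triangularity.** Let $q^{x_1}\to\infty$, then $q^{x_2}\to\infty$, and so on. As $q^{\pm z}\to\infty$ we have $v(z)\to q^{\pm g/2}$ and $w(z)\to q^{\pm\hat g_1}$. So $V_\sigma\to q^{\sigma\cdot\hat\rho}$. By induction each $U_k$ tends to a constant $U_k^\infty$, and $A\to0$. Hence
$$q^{-\nu\cdot x}\,Q\mathsf m_\nu\to Y(\hat\rho+\nu),\qquad Y=\sum_{s=0}^nU^\infty_{n-s}\,\mathsf m_{1^s}.$$
The function $Q\mathsf m_\nu$ is rational in the $q^{x_j}$, so by Lemma 3 it is an invariant Laurent polynomial. The limit therefore shows that
$$Q\mathsf m_\nu=Y(\hat\rho+\nu)\,\mathsf m_\nu+\text{lower terms}. \tag{7}$$
For $D_r$ we get $Y=Y_r=\mathsf m_{1^r}+{}$lower terms. For the system of $H$ we get $Y(\hat\rho+\nu)=E_\nu^0$.

## 5. The eigenbasis

**Proposition 4.** *At $p=0$, for all admissible couplings, the vectors $\varphi^{(\nu)}_\lambda=c_\lambda\hat P_\lambda(\hat\rho+\nu)$ are well defined and real. They form an orthogonal basis, with $\varphi^{(\nu)}_0=1$ and $H\varphi^{(\nu)}=E^0_\nu\varphi^{(\nu)}$.*

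*Proof.* **Step 1: eigenvectors.** Take generic couplings and transfer the inner product to $\mathcal P$ by Lemma 2. The operators of §4 are triangular and self-adjoint on $\mathcal P$. So the Gram–Schmidt orthogonalization of the $\mathsf m_\nu$ diagonalizes all of them, with the eigenvalues in (7). Since $D$ has distinct eigenvalues $E^0_\nu-E^0_0$, these orthogonal polynomials are the $P_\nu$.

**Step 2: dependence on $\nu$.** Let $\lambda\ne0$ have $r$ nonzero parts, and put $\mu=\lambda-1^r$. The last nonzero entry in row $\mu$ of $[D_r]$ lies in column $\lambda$ and equals $V_{1^r}(\rho+\mu)>0$. Define $R_0=1$ and
$$V_{1^r}(\rho+\mu)\,R_\lambda=Y_rR_\mu-\sum_{\kappa<\lambda}[D_r]_{\mu\kappa}R_\kappa . \tag{8}$$
We have $V_\mu(\rho)V_{1^r}(\rho+\mu)=V_\lambda(\rho)$. Induction, using the eigenvalue equation of $D_r$ at $\rho+\mu$, gives
$$R_\lambda=c_\lambda\mathsf m_\lambda+\text{lower terms},\qquad P_\nu(\rho+\lambda)=P_\nu(\rho)\,R_\lambda(\hat\rho+\nu). \tag{9}$$
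In particular $P_\nu(\rho)\neq0$.

The columns of $K=(R_\lambda(\hat\rho+\nu))_{\lambda,\nu}$ are thus real orthogonal eigenvectors of $H$, with eigenvalues $E^0_\nu$ and first entry $1$. By (8), the coefficients of $R_\lambda$ are analytic in the couplings. So these properties hold for all admissible couplings. It remains to prove $R_\lambda=c_\lambda\hat P_\lambda$.

**Step 3: duality.** The admissible couplings with admissible duals form an open set. It is nonempty, as it contains the self-dual points $g_1=g_2$, $g_1'=g_2'=0$. Take a generic point of this set.

The two formulas in (9) say that
$$K=(\text{lower triangular with diagonal }c_\lambda)\cdot\hat M^{\mathsf T}\qquad\text{and}\qquad K=M\cdot(\text{upper triangular}).$$
Substitute $M=JN$ and $\hat M=\hat J\hat N$. The matrix $J^{-1}K(\hat J^{\mathsf T})^{-1}$ is then both lower and upper triangular, with diagonal $c_\lambda/Z_\lambda$. Hence
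$$K=J\operatorname{diag}(c_\lambda/Z_\lambda)\,\hat J^{\mathsf T}. \tag{10}$$
Lemma 2(b) now gives $\hat K=K^{\mathsf T}$, that is,
$$R_\lambda(\hat\rho+\nu)=\hat P_\lambda(\hat\rho+\nu)/\hat P_\lambda(\hat\rho)\qquad(\nu\in\Lambda).$$
By Lemma 2(a), $R_\lambda$ is a multiple of $\hat P_\lambda$. The leading coefficients give $R_\lambda=c_\lambda\hat P_\lambda$.

The resulting identity $\hat DR_\lambda=(\hat E^0_\lambda-\hat E^0_0)R_\lambda$ is analytic in the couplings. It therefore holds on the whole convex admissible domain. So $R_\lambda/c_\lambda$ equals $\hat P_\lambda$ for generic couplings and is its continuous extension elsewhere. ∎

We now use **Rellich's theorem** [12, Ch. II, §§6.1–6.2]: *a Hermitian matrix that depends analytically on a parameter in a real interval has eigenvalues and an orthonormal eigenbasis that are analytic on that interval.*

**Proof of the Theorem.** By Lemma 1, Rellich's theorem applies to $\Delta^{1/2}H\Delta^{-1/2}$. Together with Proposition 4, this gives (i).

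Since $\Delta_0=1$, the vector $h^{(\nu)}=\langle\chi,f^{(\nu)}\rangle f^{(\nu)}$ is the orthogonal projection of $\chi$ onto $\mathbb Cf^{(\nu)}$. Its squared norm is $|f_0^{(\nu)}|^2=h_0^{(\nu)}$. Wherever the spectrum is simple, the real matrix in (2) is this projection. This gives (ii).

Suppose now that
$$f^{(\nu)}|_{p=0}\in\mathbb C\varphi^{(\nu)}\quad\text{for all }\nu. \tag{11}$$
Then $h^{(\nu)}|_{p=0}=\varphi^{(\nu)}/\langle\varphi^{(\nu)},\varphi^{(\nu)}\rangle$, which is (iv). The analytic function $\prod_\nu h_0^{(\nu)}$ is then positive at $p=0$, which gives (iii).

Condition (11) is automatic when the $E^0_\nu$ are distinct. The next section obtains it in the remaining cases. ∎

## 6. Resonant couplings

We extend the $D_r$ to operators that commute with $H$ for $p\ne0$.

### 6.1 Elliptic systems

Let $p\ne0$ and $\Omega=2L\mathbb Z+2L\tau\mathbb Z$. Define invariance, mirrors, walls, systems and $Q$ as in §4, but read (3) as follows:

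- For $a=2$, impose it only on $x_1+x_2=-1$.
- For $a=1$, impose it on each hyperplane $x_1+\frac12=\omega\in\frac12\Omega$, with $V_{e_1}$ multiplied by $e^{-2\eta(\omega)\gamma_k}$.

By (5), $(0,\dots,0,1,A)$ is a system. Nothing has changed on the real walls. So the proof of Lemma 3 shows that $Q\mathsf m_\mu$ has no poles on real mirrors or walls.

To handle the other walls, we make the coefficients periodic. In $k$ variables, choose real $b_1,\dots,b_4$, generic subject to $b_3+b_4-b_1-b_2=\gamma_k$. Put
$$s(z)=\frac{[z+b_1]_1[z+b_2]_1}{[z+b_3]_1[z+b_4]_1},\qquad \varrho(z)=\frac{s(z+\frac12)}{s(-z-\frac12)} .$$
For $\omega\in\frac12\Omega$ we have $s(z+2\omega)=e^{-2\eta(\omega)\gamma_k}s(z)$. Hence
$$\varrho(z)\varrho(-z-1)=1,\qquad \varrho(\omega-\tfrac12)=e^{-2\eta(\omega)\gamma_k}. \tag{12}$$

A tilde will mean that $w$ is replaced by $w\varrho$. The shift $x_i\mapsto x_i+2\omega$ multiplies $V_\kappa$ by $e^{4\eta(\omega)\gamma_k\kappa_i}$, so every $\tilde V_\kappa$ is $\Omega$-periodic.

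The *root hyperplanes* are $\delta\cdot x\in\mathbb Z+\Omega$, with $\delta=\pm2e_i$ or $\pm e_i\pm e_j$ ($i\ne j$). Let $\mathcal F$ be the algebra of invariant meromorphic functions with no pole along a root hyperplane. For generic real $\xi$ put
$$\psi_\xi(z)=\frac{[z]_1^2}{[z+\xi]_1[z-\xi]_1}.$$
This is an even elliptic function of order two, with poles at $\pm\xi$.

**Lemma 5.** *(a) $\tilde Q\mathcal F\subset\mathcal F$. (b) Every system $U_0,\dots,U_{k-1}$ can be extended by some $U_k$.*

*Proof.* (a) Repeat the proof of Lemma 3 in $k$ variables. The right side of (4) gains the factor $\prod_{i\le a}\varrho(x_i)$.

For $a=2$, periodicity reduces us to $x_1+x_2=-1$. There both this factor and the double product equal $1$. For $a=1$ and $x_1+\frac12=\omega$, their product is
$$e^{-2\eta(\omega)\gamma_k}\,e^{2\eta(\omega)(k-|I|)g}=e^{-2\eta(\omega)\gamma_{|I|}}.$$
So each pair is again regular.

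(b) Let $S=-\sum_{\sigma\ne0}U_\sigma\tilde V_\sigma$. By the same pairing, $S$ has all the properties required of $U_k$, except that it has extra simple poles. These lie on $x_i\in\pm\xi+\Omega$, where $\xi$ runs over the four poles of $\varrho$. We remove them.

By (12), the residue of $S$ on a wall is a constant times that of a $W$-image of $V_{1^a}U_{k-a}$. It is therefore regular at a general point of the intersection of that wall with $x_1=\xi$. Near such a point write $S=f/(\zeta\,(x_1-\xi))$, where $\zeta=0$ defines the wall and $f$ is holomorphic. Then $f$ vanishes on the intersection.

It follows that $\operatorname{Res}_{x_1=\xi}S$ has only extra poles, in the variables $x_2,\dots,x_k$. Subtract
$$\operatorname{Res}_{x_1=\xi}S\cdot\frac{\psi_\xi(x_1)}{\operatorname{Res}_{z=\xi}\psi_\xi}$$
for each $\xi$. This removes the extra poles in $x_1$ and leaves the residues on the walls unchanged. Do the same for $x_2,\dots,x_k$, and average over $W$. ∎

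### 6.2 Commutativity

**Lemma 6.** *For generic couplings, the operators $Q,Q'$ of any two systems commute.*

*Proof.* **A symmetry.** We have $V_\sigma(x)V_{\sigma'}(x+\sigma)=\Phi_{\sigma,\sigma'}(x)V_{\sigma+\sigma'}(x)$. Here $\Phi_{\sigma,\sigma'}$ has one factor $v_\beta(z)v_\beta(-z-1)$ for each $\beta>0$ and each unit step $[z,z+1]$ that $\beta\cdot x$ traverses twice along the path
$$x\to x+\sigma\to x+\sigma+\sigma'.$$
These factors are elliptic, and by (12) the tilde does not change them. Thus
$$QQ'-Q'Q=\sum_\kappa u_\kappa V_\kappa T^\kappa,\qquad C:=\tilde Q\tilde Q'-\tilde Q'\tilde Q=\sum_\kappa u_\kappa\tilde V_\kappa T^\kappa,$$
where the $u_\kappa$ are $\Omega$-periodic and have poles only on root hyperplanes.

Reversing and negating the path gives $\Phi_{\sigma,\sigma'}(-x-\sigma-\sigma')=\Phi_{\sigma',\sigma}(x)$. Also $U_\sigma$ is even and is unchanged by $T^\sigma$. So for $\kappa=\sigma+\sigma'$, the substitution $x\mapsto-x-\kappa$ exchanges
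$$U_\sigma(x)U'_{\sigma'}(x+\sigma)\Phi_{\sigma,\sigma'}(x)\quad\text{and}\quad U'_{\sigma'}(x)U_\sigma(x+\sigma')\Phi_{\sigma',\sigma}(x).$$
Therefore
$$u_\kappa(-x-\kappa)=-u_\kappa(x). \tag{13}$$

Suppose that $\Sigma=\{\kappa:u_\kappa\ne0\}$ is nonempty, and take $\kappa\in\Sigma$ of maximal Euclidean length. We show that $u_\kappa$ has no poles. It is then constant, hence zero by (13), which is a contradiction.

**Absence of poles.** For any choice of $F_{\kappa'}\in\mathcal F$, the function
$$u_\kappa(x)\tilde V_\kappa(x)\prod_{\kappa'\in\Sigma\setminus\{\kappa\}}\big(F_{\kappa'}(x+\kappa)-F_{\kappa'}(x+\kappa')\big) \tag{14}$$
has no pole along a root hyperplane. To see this, apply $C$ to $y\mapsto\prod_{\kappa'}(F_{\kappa'}(y)-F_{\kappa'}(x+\kappa'))$ and evaluate at $y=x$. The result is (14). Now expand the product and use $C\mathcal F\subset\mathcal F$.

We choose the $F_{\kappa'}$ among the elementary symmetric functions of $\psi_\xi(x_1),\dots,\psi_\xi(x_n)$. Where finite, these separate the orbits of $W\ltimes\Omega^n$, and they are local coordinates off the mirrors.

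Fix a root hyperplane $\Gamma$, on which $\delta\cdot x+l\in\Omega$ with $l\in\mathbb Z$. Choose the sign of $\delta$ so that $b=\delta\cdot\kappa\ge0$, and put $\delta^\vee=2\delta/|\delta|^2$. Generically $\mathbb Z\cap\Omega=\{0\}$, and no numerator of $\tilde V_\kappa$ vanishes identically on $\Gamma$.

The factor in (14) indexed by $\kappa'$ can be chosen not to vanish identically on $\Gamma$, unless $x+\kappa$ and $x+\kappa'$ lie in one orbit for all $x\in\Gamma$. In that case a single group element relates them on all of $\Gamma$, since the group is countable. Its linear part fixes $\delta^\perp$ pointwise and is not the identity, so it is the reflection in $\delta$. This forces
$$\kappa'=\kappa+(l-b)\delta^\vee,\qquad |\kappa'|^2-|\kappa|^2=l(l-b)\,|\delta^\vee|^2 .$$

If this $\kappa'$ is not in $\Sigma\setminus\{\kappa\}$, then (14) shows that $u_\kappa$ is regular along $\Gamma$.

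Otherwise, maximality of $|\kappa|$ gives $0\le l<b$. Then $\tilde V_\kappa$ has a pole on $\Gamma$, by its definition. Let $\zeta=\delta\cdot x+\text{const}$ vanish on $\Gamma$. By invariance, the exceptional factor in (14) equals
$$F(x+\kappa)-F(x+\kappa-\zeta\delta^\vee).$$
Since $l\ne b$, the hyperplane $\Gamma+\kappa$ is not a mirror. So $F$ can be chosen to make this zero simple. It cancels the pole of $\tilde V_\kappa$, and again $u_\kappa$ is regular along $\Gamma$. ∎

### 6.3 Proof of (11), and absence of exceptional $p$

Fix admissible couplings. Construct $D_1,\dots,D_n$ as in §4, now using Lemma 5(b). Choose the $b_i$ generically at each stage. For nearby couplings, keep $b_1,b_2,b_3$ fixed and let $b_4$ vary with $\gamma_k$.

The construction uses only sums, products and residues at generic real points. The coefficients are therefore real for real $x$. Each is a fraction whose numerator is entire in $x$ and analytic in the couplings and in $p\in(-1,1)$, including $p=0$. Each denominator is a product of theta functions of nonconstant affine forms in $x$.

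The nonreal mirrors and walls stay away from $\mathbb R^n$, locally uniformly in $p$. So (6) applies. It extends the matrices $[D_r]$ analytically to all $p\in(-1,1)$ and to the fixed and nearby couplings. By Lemmas 1 and 6 and continuity, they are self-adjoint and commute with each other and with $H$.

The last nonzero entry in row $\mu$ of $[D_r]$ is still $V_{1^r}(\rho+\mu)>0$ whenever $\mu+1^r\in\Lambda$. The recursion behind (8) therefore gives:

> (∗) A joint eigenvector of $[D_1],\dots,[D_n]$ is determined by its eigenvalues and its entry at $0$. In particular, that entry is nonzero.

At $p=0$ and generic couplings, $H$ has simple spectrum, so the $\varphi^{(\nu)}$ are joint eigenvectors of the $[D_r]$. By continuity this also holds at the fixed couplings. By (∗), their joint eigenvalues are distinct. Hence some real linear combination $G$ of the $[D_r]$ has simple spectrum at $p=0$.

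Apply Rellich's theorem to $\Delta^{1/2}G\Delta^{-1/2}$. It gives an analytic orthonormal eigenbasis $f^{(\nu)}$ of $G$ that satisfies (11). For small $p$ the spectrum of $G$ is simple, so these vectors are eigenvectors of $H$ and of every $[D_r]$. By analyticity they remain so on all of $(-1,1)$. This completes the proof of the Theorem.

Finally, (∗) gives $h_0^{(\nu)}=|f_0^{(\nu)}|^2>0$ for every $p\in(-1,1)$. So for this basis the zero set in (iii) is empty. ∎
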